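\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,latexsym,enumerate}

\newcommand{\proof}{\par\noindent{\it Proof.\ \ }}
\newcommand\qed{\nolinebreak\hfill$\Box$\par\vskip12pt}
\newcommand\calD{{\mathcal D}}
\newcommand\bfK{{\bf K}}
\DeclareMathOperator\diam{{\sf diam}}
\DeclareMathOperator\dist{{\sf d}}
\DeclareMathOperator\Aut{{\sf Aut}}
\DeclareMathOperator\AGL{{\sf AGL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Starlike locally $4$-distance transitive graphs and pairwise transitive designs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Devillers, Giudici, Li and Praeger showed that locally $4$-distance transitive graphs with a star quotient $\bfK_{1,r}$, $r\geq3$, correspond to pairwise transitive, nicely affine designs. We give a short proof directly from the definitions, by looking at the midpoint of a shortest path of length six. We also shorten their proof that a point-regular normal subgroup is elementary abelian.
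\end{abstract}

\section{Introduction}

Graphs with a star quotient form one of the cases in the analysis of locally $s$-distance transitive graphs begun by Devillers, Giudici, Li and Praeger in \cite{DGLP}. In \cite{star} the same authors translated this case, for $s=4$, into the language of designs. Devillers and Praeger \cite{DP} later combined that theorem with a classification of pairwise transitive $2$-designs to determine the graphs for which the design is a $2$-design. The purpose of this note is to give a simpler proof of the theorem of \cite{star}.

Our graphs are finite and simple. In a connected graph $\Gamma$, we write $\dist$ for distance and $\Gamma_i(v)$ for the set of vertices at distance $i$ from $v$. Given $G\leq\Aut(\Gamma)$, we call $\Gamma$ \emph{locally $(G,s)$-distance transitive} if the stabiliser $G_v$ is transitive on $\Gamma_i(v)$ for all vertices $v$ and all $i\leq s$. Transitivity on an empty set holds vacuously. The variant that also demands $\diam(\Gamma)\geq s$ is covered in Remark~\ref{rem}(a).

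Let $\Gamma$ be connected and bipartite, with ordered bipartition $(B|B')$. Its \emph{adjacency design} $\calD(\Gamma)$ has the vertices in $B$ as \emph{points}, those in $B'$ as \emph{blocks}, and adjacency as incidence. Two points on a common block are \emph{collinear}, and two blocks with a common point \emph{meet}. The following notions are from \cite{star}.

\begin{definition}{\rm
Let $N\leq\Aut(\Gamma)$ be a group with $B$ as an orbit.
\begin{enumerate}[(i)]
\item If $N$ has exactly $r\geq2$ orbits on $B'$, then $\Gamma$ is \emph{$r$-starlike relative to $N$}.
\item Suppose that distinct blocks from one $N$-orbit never meet, and that any two blocks from different $N$-orbits share the same number $\mu$ of points. Then $\calD(\Gamma)$ is \emph{$N$-nicely affine}, and the $N$-orbits on blocks are its \emph{parallel classes}.
\end{enumerate}
}\end{definition}

\begin{definition}{\rm
Let $G\leq\Aut(\Gamma)$ preserve $B$ and $B'$. Then $\calD(\Gamma)$ is \emph{$G$-pairwise transitive} if $G$ acts transitively on the ordered pairs of each of six kinds: a point and a block, incident or not; two distinct points, collinear or not; two distinct blocks, meeting or not.
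}\end{definition}

The equivalence below is \cite[Theorem 1.4]{star}, without its assumption that $N\neq1$.

\begin{theorem}\label{main}
Suppose that $\Gamma$ is connected and bipartite with ordered bipartition $(B|B')$, that $N\lhd G\leq\Aut(\Gamma)$, and that $r\geq3$. The following conditions are equivalent.
\begin{enumerate}[(a)]
\item $\Gamma$ is locally $(G,4)$-distance transitive and $r$-starlike relative to $N$.
\item $\calD(\Gamma)$ is $G$-pairwise transitive and $N$-nicely affine, with $r$ parallel classes.
\end{enumerate}
When they hold, either $\diam(\Gamma)=4$ or $\Gamma$ is the complete bipartite graph $\bfK_{|B|,r}$.
\end{theorem}

Our proof of Theorem~\ref{main} quotes no other result. We also give a shorter proof of \cite[Theorem 1.8]{star}, which we state with the conditions of \cite[Construction 1.6]{star} written out.

\begin{theorem}\label{regular}
Suppose that the conditions of Theorem~$\ref{main}$ hold, that $\diam(\Gamma)=4$, and that $N$ is regular on $B$. Then $N$ is elementary abelian, of order $p^d$ say. One may identify $B$ with $V=\mathbb F_p^d$ so that $N$ is the translation group, $G=NH\leq\AGL(d,p)$ where $H$ is the stabiliser of $0$, and the blocks are the cosets of $r$ distinct subspaces $M_1,\dots,M_r$. Moreover:
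\begin{enumerate}[(a)]
\item $H$ has two or three orbits on $V$;
\item $H$ permutes $M_1,\dots,M_r$ $2$-transitively;
\item $V=M_1+M_2$;
\item $H_{M_1}$ is transitive on the cosets of $M_1$ other than $M_1$;
\item the non-zero vectors of $M_1\cup\dots\cup M_r$ form one $H$-orbit.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem}{\rm
(a) Our definition of local distance transitivity is the one in \cite[Section 2.2]{star}; the introduction of \cite{star} adds the condition $\diam(\Gamma)\geq s$. By the last sentence of Theorem~\ref{main}, the equivalence remains true with this extra condition for every graph other than $\bfK_{|B|,r}$. The exception is then unavoidable: $\bfK_{n,r}$ has diameter $2$, yet it satisfies (b) with $G=S_n\times S_r$ and $N=S_n\times1$.

(b) The bound $r\geq3$ is needed, as the cycles in \cite[Remark 1.10(d)]{star} show. Take the edges of a hexagon as points and its vertices as blocks. Let $G$ be its automorphism group, and let $N$ be the subgroup preserving each bipart of the hexagon. Then Theorem~\ref{main}(a) holds with $r=2$, but opposite vertices give blocks in different $N$-orbits that do not meet.
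}\end{remark}

Section~\ref{prelim} relates pairs in the design to distances in the graph. Theorem~\ref{main} is proved in Section~\ref{sec:main}, and Theorem~\ref{regular} in Section~\ref{sec:reg}.

\subsection*{Commentary on earlier work}

The only earlier proof of Theorem~\ref{main} known to us is the original one. It passes to the normal quotient, shows that distinct vertices have distinct neighbourhoods, and applies a result on invariant partitions \cite[Lemma 5.2]{DGLP} to prove that the design is resolvable. It then transfers distance transitivity to the halved graph on $B'$ by \cite[Lemma 2.7]{DGLP}, and applies \cite[Lemma 5.2]{DGLP} again to show that this graph is complete multipartite. Proposition~\ref{key} replaces all of these steps by one short argument in $\Gamma$.

Several ingredients are not new. Lemma~\ref{dictionary} is essentially \cite[Proposition 2.7]{star}, and a form of statement \eqref{two} below occurs in the proof of \cite[Proposition 4.5]{star}. Comparing the sets $\Gamma_i(v)$ with an invariant partition goes back to Smith \cite{Smith}. The midpoint step is in the spirit of the inequality $c_i\leq b_j$ for $i+j\leq\diam(\Gamma)$ in a distance-regular graph \cite[Proposition 4.1.6]{BCN}. In Section~\ref{sec:reg}, the description of blocks as cosets and the proof that $N$ is a $p$-group follow \cite[Lemmas 6.1--6.3]{star}. The simplification there is the use of the Frattini subgroup in place of the upper central series and It\^o's theorem \cite{Ito} on products of abelian groups.

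\section{Preliminary results}\label{prelim}

Each of (a) and (b) in Theorem~\ref{main} says in particular that $\Gamma$ is $r$-starlike relative to $N$. So from now on we assume this, with $N\lhd G\leq\Aut(\Gamma)$. We call the $N$-orbits on blocks \emph{classes}, and write $[b]$ for the class of a block $b$.

\begin{lemma}\label{basic}
Every point lies on a block of every class. The group $G$ preserves $B$ and $B'$ and permutes the classes.
\end{lemma}
\proof
A block $b$ has a point $x$, since $\Gamma$ is connected. For $n\in N$ the point $x^n$ lies on $b^n\in[b]$, and every point has the form $x^n$. The group $G$ permutes the $N$-orbits by normality, and the two biparts by connectedness. It cannot swap the biparts, because only one of them is an $N$-orbit.
\qed

Both directions of Theorem~\ref{main} pass through the following property.
\begin{equation}\label{meet}
\text{Two distinct blocks meet if and only if their classes are different.}\tag{$*$}
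\end{equation}

\begin{lemma}\label{dictionary}
Assume \eqref{meet}. Then $\diam(\Gamma)\leq4$, and $\Gamma$ is locally $(G,4)$-distance transitive if and only if $\calD(\Gamma)$ is $G$-pairwise transitive.
\end{lemma}
\proof
Let $x$ be a point and $b$ a block. Some block through $x$ lies outside $[b]$ and so meets $b$. Hence $\dist(x,b)\leq3$. As every vertex has a neighbour in the other bipart, $\diam(\Gamma)\leq4$.

Thus a point and a block are at distance $1$ or $3$ according as they are incident or not. Two distinct points are at distance $2$ or $4$ according as they are collinear or not, and two distinct blocks according as they meet or not. So pairwise transitivity says exactly that $(u,v)$ and $(u',v')$ lie in one $G$-orbit whenever $u,u'$ are in the same bipart and $\dist(u,v)=\dist(u',v')>0$.

Taking $u=u'$ gives local $(G,4)$-distance transitivity. Conversely, assume the latter. Since $N$ is transitive on $B$ and $G_x$ is transitive on $\Gamma_1(x)$ for $x\in B$, the group $G$ is transitive on edges, and so on $B'$ as well as $B$. We may therefore move $u$ to $u'$, and then use $G_{u'}$ to move the image of $v$ to $v'$.
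\qed

\section{Proof of Theorem \ref{main}}\label{sec:main}

\begin{proposition}\label{key}
If $r\geq3$ and $G_b$ is transitive on $\Gamma_2(b)$ and on $\Gamma_4(b)$ for every block $b$, then \eqref{meet} holds.
\end{proposition}
\proof
Let $b$ be any block. Since $G_b$ preserves $[b]$, each of $\Gamma_2(b)$ and $\Gamma_4(b)$ is either contained in $[b]$ or disjoint from it. A point of $b$ lies on a block of another class, so
\begin{equation}\label{one}
\Gamma_2(b)\cap[b]=\emptyset.
\end{equation}
If $\Gamma_4(b)$ is non-empty, there is a point at distance $3$ from $b$. A block of $[b]$ through this point is at distance $2$ or $4$ from $b$, hence at distance $4$ by \eqref{one}. So in all cases
\begin{equation}\label{two}
\Gamma_4(b)\subseteq[b].
\end{equation}

Suppose that blocks $b,c$ are at distance $6$, and let the point $x$ be the midpoint of a shortest path between them. As $r\geq3$, some block $e$ through $x$ lies in neither $[b]$ nor $[c]$. Both $\dist(b,e)$ and $\dist(c,e)$ are $2$ or $4$, so both are $2$ by \eqref{two}. This gives $\dist(b,c)\leq4$, a contradiction.

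A longer shortest path between blocks would begin with one of length $6$. Hence any two distinct blocks are at distance $2$ or $4$, and \eqref{meet} follows from \eqref{one} and \eqref{two}.
\qed

\noindent{\it Proof of Theorem $\ref{main}$.}
Assume (a). Then \eqref{meet} holds by Proposition~\ref{key}, so $\calD(\Gamma)$ is $G$-pairwise transitive by Lemma~\ref{dictionary}. In particular, all pairs of distinct blocks that meet share the same number of points. With \eqref{meet}, this says that $\calD(\Gamma)$ is $N$-nicely affine, and its parallel classes are the $r$ classes.

Assume (b). A point lies on blocks of different classes, so $\mu>0$. Hence \eqref{meet} holds, and Lemma~\ref{dictionary} gives (a).

In either case $\diam(\Gamma)\leq4$. If some class contains two blocks, they do not meet, so $\diam(\Gamma)=4$. Otherwise there are just $r$ blocks, each incident with every point by Lemma~\ref{basic}, and $\Gamma=\bfK_{|B|,r}$.
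\qed

\section{Point-regular normal subgroups}\label{sec:reg}

The Frattini subgroup $\Phi(N)$ is the intersection of the maximal subgroups of $N$, and is characteristic. We use the standard fact that a finite $p$-group with trivial Frattini subgroup is elementary abelian \cite[Theorem 5.1.3]{Gor}.

\medskip
\noindent{\it Proof of Theorem $\ref{regular}$.}
As $\Gamma$ is not complete bipartite and $G$ is transitive on blocks, every class has at least two blocks. Distinct blocks $b,c$ have different point sets: if $c\in[b]$ they are disjoint, and otherwise $c$ meets a block of $[b]\setminus\{b\}$. So we may regard blocks as subsets of $B$, and $G$ is faithful on $B$. Identify $B$ with $N$, so that $N$ acts by right multiplication and the stabiliser $H$ of the point $1$ acts by conjugation. Then $G=NH$ and $H\leq\Aut(N)$.

Let $M_1,\dots,M_r$ be the blocks through $1$, one from each class. For $m\in M_i$, the blocks $M_i$ and $M_im$ lie in one class and share the point $m$, so they are equal. Thus $M_i$ is a subgroup, its class consists of its right cosets, and $M_i\neq N$. We now check (a)--(e) in multiplicative notation.

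Since $M_2$ meets every right coset of $M_1$, we have $N=M_1M_2$, which is (c). So the set $X=(M_1\cup\dots\cup M_r)\setminus\{1\}$ is non-empty. It consists of the points collinear with $1$, and pairwise transitivity gives (a) and (e). For $i\neq j$, some $g\in G$ maps $(M_1,M_2)$ to $(M_i,M_j)$. Choose $n\in N$ with $gn\in H$. Then $gn$ fixes $1$ and permutes the classes as $g$ does, so it too maps $(M_1,M_2)$ to $(M_i,M_j)$. This is (b). Finally, $H$ is transitive on the blocks missing $1$. An element of $H$ mapping one such coset of $M_1$ to another preserves $[M_1]$, and so fixes $M_1$. This is (d).

By (e) all elements of $X$ have the same order. This order is a prime $p$, since $X$ contains the non-identity powers of its elements. Hence $M_1$ and $M_2$ are $p$-groups, and so is $N=M_1M_2$.

The subgroup $M_1\Phi(N)$ is proper, because it lies in any maximal subgroup containing $M_1$. It is also an $H_{M_1}$-invariant union of right cosets of $M_1$, so it equals $M_1$ by (d). Thus $\Phi(N)\leq M_1$. If $\Phi(N)\neq1$, then $\Phi(N)$ contains an element of $X$, hence all of $X$ by (e), and hence $M_1M_2=N$. This is impossible. So $\Phi(N)=1$ and $N$ is elementary abelian. Writing $N$ additively as $V$ completes the proof.
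\qed

\end{document}
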